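\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{remark}{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Kos}{\mathbf{Kos}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\tq}{\mathrm{tq}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\pd}{pd}
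\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\coker}{Coker}
\DeclareMathOperator{\im}{Im}
\def\sn{\smallskip\noindent}

\title{A short proof of the local weight theorem\\ for Koszul cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mochizuki's local weight theorem identifies the $K$-theory of Koszul cubes
over a noetherian ring with that of a category of perfect modules.
We deduce it from Quillen's Theorem~A and the Auslander--Buchsbaum formula,
and show that the comparison map is already an equivalence in each degree
of the $\cS$-construction. We also prove the splitting and d\'evissage
theorems that accompany it.
\end{abstract}

\section*{Introduction}

For a commutative noetherian ring $A$, write $\cM_A^p$ for the category of
finitely generated modules supported in codimension at least $p$, and
$\cM_A^p(p)$ for those among them of projective dimension at most $p$.
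The {\bf generator conjecture} predicts that, when $A$ is regular local,
the quotients of $A$ by regular sequences of length $p$ generate
$K_0(\cM_A^p)$. It is the degree zero case of Gersten's conjecture that
the maps $K_n(\cM_A^p)\to K_n(\cM_A^{p-1})$ vanish.
(Counterexamples in higher degrees have been announced in \cite{OAI26}.)
Mochizuki introduced the $K$-theory of Koszul cubes in \cite{Moc13a} to
study these questions. One consequence of the theory is a matrix version
of the generator conjecture.

\begin{thm}
\label{thm:modules}
Let $A$ be a Cohen--Macaulay local ring and $0\le p\le\dim A$. Every
non-zero module in $\cM_A^p(p)$ is isomorphic to
$F/(\im\psi_1+\cdots+\im\psi_p)$ for some endomorphisms
$\psi_1,\dots,\psi_p$ of a finitely generated free module $F$ whose
determinants form a regular sequence.
\end{thm}

\begin{remark}
That such modules generate $K_0(\cM_A^p(p))$ is
\cite[Theorem~0.2]{Moc13a}. For $p=2$, a presentation of each module was
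given by Mochizuki and Sannai \cite{MS11}.
\end{remark}

\sn
Now let $A$ be any commutative noetherian ring, and fix a finite family
$\{f_s\}_{s\in S}$ which is a regular sequence in every order.
A {\bf Koszul cube} is a contravariant functor $x$ from the subsets of $S$
to finitely generated projective modules such that, for $s\notin W$, the
map $x_{W\cup\{s\}}\to x_W$ is injective and its cokernel is killed by a
power of $f_s$. These cubes form an exact category $\Kos^S$. Let $\tq$ be
the class of morphisms which induce an isomorphism on $\HH_0$ of the total
complex. For $T\subset S$, let $\cM^T(p)$ be the category of finitely
generated modules of projective dimension at most $p$ which are killed by
a power of $f_t$ for each $t\in T$. Allowing only first powers in these
definitions gives the {\bf reduced} versions $\Kos^S_{\red}$ and
$\cM^T_{\red}(p)$. Our purpose is to give a short proof of the main theorem
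of \cite{Moc13a}.

\begin{thm}[\bf Mochizuki; a part of Theorem~\ref{thm:main}]
\label{thm:weight}
The functor $\HH_0\Tot$ induces a homotopy equivalence
$$K(\Kos^S;\tq)\to K(\cM^S(\#S)),$$
and likewise for the reduced versions.
\end{thm}

\sn
Theorem~\ref{thm:main} contains all of the general statement
\cite[Corollary~5.14]{Moc13a}. The second main result of that paper follows
from it.

\begin{thm}[\bf Mochizuki]
\label{thm:dev}
If $A$ is regular, then the maps $K(\Kos^S_{\red})\to K(\Kos^S)$ and
$K(\Kos^S_{\red};\tq)\to K(\Kos^S;\tq)$ are homotopy equivalences.
\end{thm}

\sn
As in \cite{Moc13a}, we take cokernels in one direction at a time.
A cube is recovered from its cokernel $c$ in a given direction and the
surjection $b\to c$ from a face. Two surjections $b\to c$ and $b'\to c$
both map to their sum $b\oplus b'\to c$. So the choice of a surjection is
contractible as soon as one exists, and Theorem~A applies.

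\sn
The original proof has three main ingredients, which we replace as follows.
\begin{itemize}
\item
It uses a resolution theorem for Waldhausen categories
\cite[1.13]{Moc13a}, which rests on the relative $\cS$-construction and
hence on additivity. We use the observation above
(Theorem~\ref{thm:forget}). Our proof of Theorem~\ref{thm:weight} needs
no resolution, additivity or fibration theorem.
\item
It resolves whole strings of morphisms of cubes, by an inductive algorithm
and a study of projective objects \cite[2.17, 5.12]{Moc13a}. We only need
a surjection onto one cube, and formula~\eqref{eq:cover} provides it.
No morphism has to be lifted.
\item
It proves that Koszul cubes are admissible by means of determinants,
Fitting ideals, the Buchsbaum--Eisenbud criterion and the homology of total
complexes \cite[\S\S3--4]{Moc13a}. We use a single depth inequality
(Lemma~\ref{lem:nzd}).
\end{itemize}

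\begin{remark}
The contraction by direct sums comes from Quillen's proof of the
localization theorem for projective modules \cite{Gra76}; related
contractions appear in \cite{Sta89} and \cite[1.10]{Moc13a}.
Lemma~\ref{lem:nzd} is a case of the classical unmixedness of perfect
modules. Semi-direct products, admissible cubes, the induction on
directions and the use of typical cubes as generators are Mochizuki's.
Proposition~\ref{prop:split}, which is not needed for
Theorem~\ref{thm:weight}, is a condensed form of his argument in
\cite[2.19, 2.21]{Moc13a}. Among later works, \cite{Moc13b} extends the
original method to non-connective $K$-theory, \cite{MY13} gives a criterion
for admissibility in terms of adjugates, and \cite[\S1]{Moc15} treats the
split surjectivity of $K(\HH_0)$ for reduced cubes with one direction over
a local ring by Quillen's resolution theorem.
\end{remark}

\sn
Section~\ref{sec:semi} contains the homotopy theory.
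Section~\ref{sec:adm} draws some consequences of the snake lemma for cubes,
and Section~\ref{sec:kos} contains the commutative algebra.
Theorems~\ref{thm:modules} and~\ref{thm:weight} are proved in
Section~\ref{sec:main}, and Theorem~\ref{thm:dev} in Section~\ref{sec:dev}.
No result of \cite{Moc13a} is assumed.

\sn
\textbf{Conventions.}

\sn
(1) {\bf Modules.}
All modules are finitely generated over $A$. The definitions and statements
about cubes in Sections~\ref{sec:adm}--\ref{sec:main} have an ordinary and
a reduced version, which we treat together. A module is called
{\bf $s$-torsion} if it is killed by a power of $f_s$ (ordinary version),
or by $f_s$ itself (reduced version). The subscript $\red$ is written only
when the two versions are compared.

\sn
(2) {\bf Exact categories.}
Categories are essentially small. A full additive subcategory $\cC$ of an
abelian category, closed under isomorphisms, is {\bf strict exact} if the
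short exact sequences with all terms in $\cC$ form an exact structure.
Then $\cS_n\cC$ is the category of diagrams $(c_{ij})_{0\le i\le j\le n}$
in $\cC$ such that $c_{ii}=0$ and
$0\to c_{ij}\to c_{ik}\to c_{jk}\to0$ is exact for $i\le j\le k$.
For a class $w$ of weak equivalences, $w\cS_n\cC$ is the subcategory of
termwise weak equivalences and $K(\cC;w)=\Omega|w\cS_\bullet\cC|$
\cite{Wal85}. We omit $w$ when it is the class of isomorphisms.

\sn
(3) {\bf Results quoted for Theorem~\ref{thm:weight}.}\\
(i) {\it Theorem A} \cite[\S1]{Qui73}. A functor $\pi$ is a homotopy
equivalence if the comma category $z\backslash\pi$ is contractible for each
object $z$ of its target. Recall also that a natural transformation gives
a homotopy.\\
(ii) {\it Realization lemma} \cite[5.1]{Wal78}. A map of simplicial
categories which is a homotopy equivalence in each degree is a homotopy
equivalence.\\
(iii) {\it Auslander--Buchsbaum formula} \cite[Theorem~19.1]{Mat86}.
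A non-zero finitely generated module $M$ of finite projective dimension over
a noetherian local ring $R$ satisfies $\pd M+\depth M=\depth R$.

\sn
(4) {\bf Results quoted for the splitting and d\'evissage theorems.}\\
(i) {\it Additivity} \cite[1.3.2, 1.4.2]{Wal85}. Let
$\cE\subset\cE^+\supset\cF$ be strict exact subcategories of an abelian
category, and $\cG$ the exact category of short exact sequences
$a\to b\to c$ in $\cE^+$ with $a\in\cE$ and $c\in\cF$. Then
$(a,c)\colon K(\cG)\to K(\cE)\times K(\cF)$ is a homotopy equivalence.\\
(ii) {\it Resolution} \cite[\S4, Theorem~3]{Qui73}. Let $\cP$ be a full
subcategory of an exact category $\cG$, closed under extensions and
admissible subobjects. If every object of $\cG$ is an admissible quotient of
an object of $\cP$, then $K(\cP)\to K(\cG)$ is a homotopy equivalence.\\
(iii) {\it D\'evissage} \cite[\S5, Theorem~4]{Qui73}. For an ideal $I$ of
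$A$, the inclusion of the modules killed by $I$ into those killed by a power
of $I$ induces a homotopy equivalence on $K$-theory.

\section{Semi-direct products of exact categories}
\label{sec:semi}

In this section we compare a category of two-term resolutions with the
category of the objects they resolve. Let $\cE$ and $\cF$ be strict exact
subcategories of an abelian category $\cA$.

\begin{df}
\label{df:semi}
(1) The {\bf semi-direct product} $\cF\ltimes\cE$ is the full subcategory of
the arrow category of $\cA$ formed by the monomorphisms $[a\to b]$ with
$a,b\in\cE$ and $b/a\in\cF$.\\
(2) We say that $\cE$ {\bf resolves} $\cF$ if the following hold in $\cA$.\\
{\bf (R1)} Every object of $\cF$ is a quotient of an object of $\cE$.\\
{\bf (R2)} The kernel of every epimorphism from an object of $\cE$ to an
object of $\cF$ lies in $\cE$.
\end{df}

\sn
Assume for the rest of the section that $\cF\ltimes\cE$ is strict exact in
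the arrow category. The functor $\HH\colon\cF\ltimes\cE\to\cF$,
$[a\to b]\mapsto b/a$, is exact by the snake lemma. If $(\cF,w)$ is a
Waldhausen category, then $\HH^{-1}(w)$ therefore makes $\cF\ltimes\cE$ a
Waldhausen category. We denote this class by $w$ as well.

\begin{thm}
\label{thm:forget}
If $\cE$ resolves $\cF$, then
$\HH\colon w\cS_n(\cF\ltimes\cE)\to w\cS_n\cF$ is a homotopy equivalence
for every $n$. Hence so is $K(\cF\ltimes\cE;w)\to K(\cF;w)$.
\end{thm}

\begin{proof}[\bf Proof]
Let $\cD$ be the category of termwise epimorphisms $q\colon b\to c$ with
$b\in\cS_n\cE$ and $c\in\cS_n\cF$. Its morphisms are the commutative squares
whose component $c\to c'$ lies in $w\cS_n\cF$. By (R2) and the $3\times3$
lemma, the kernel of such a $q$ lies in $\cS_n\cE$. So
$[a\to b]\mapsto(b\to b/a)$ is an equivalence
$w\cS_n(\cF\ltimes\cE)\to\cD$, and it turns $\HH$ into the functor
$\pi\colon\cD\to w\cS_n\cF$ sending $q$ to $c$. By Theorem~A, it suffices to
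contract $z\backslash\pi$ for each $z\in\cS_n\cF$.

First we find an object $r\colon y\to z$ of $\cD$. By (R1), choose
epimorphisms $e_k\to z_{0k}$ with $e_k\in\cE$ for $1\le k\le n$. Put
$y_{0j}=e_1\oplus\cdots\oplus e_j$ and $y_{ij}=y_{0j}/y_{0i}$, so that
$y\in\cS_n\cE$. The maps $e_k\to z_{0k}\to z_{0j}$ give compatible
epimorphisms $y_{0j}\to z_{0j}$. These induce epimorphisms
$y_{ij}\to z_{0j}/z_{0i}=z_{ij}$, which form $r$.

An object of $z\backslash\pi$ is a diagram
$z\xrightarrow{u}c\xleftarrow{q}b$ with $u$ in $w\cS_n\cF$ and $q$ in $\cD$.
The inclusions of $b$ and $y$ into $b\oplus y$, together with $\id_c$ and
$u$ respectively, define morphisms
$$\bigl(z\xrightarrow{u}c\xleftarrow{q}b\bigr)\ \longrightarrow\
\bigl(z\xrightarrow{u}c\xleftarrow{(q,\,ur)}b\oplus y\bigr)\
\longleftarrow\ \bigl(z\xrightarrow{\id}z\xleftarrow{r}y\bigr)$$
in $z\backslash\pi$. They are natural in $(u,q)$, where morphisms act by the
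identity on the summand $y$. Thus the identity functor of $z\backslash\pi$
is homotopic to a constant functor. The last assertion follows by the
realization lemma.
\end{proof}

\sn
The next result concerns $K$-theory with respect to isomorphisms.

\begin{prop}
\label{prop:split}
Let $\cE^+$ be a strict exact subcategory of $\cA$ containing $\cE$ and
$\cF$. Suppose that $\cE$ resolves $\cE^+$ and is closed under extensions in
it. Then $[a\to b]\mapsto(a,b/a)$ induces a homotopy equivalence
$K(\cF\ltimes\cE)\to K(\cE)\times K(\cF)$.
\end{prop}

\begin{proof}[\bf Proof]
Let $\cG$ be as in the additivity theorem. Then $\cF\ltimes\cE$ is
equivalent to the subcategory $\cP\subset\cG$ of sequences $a\to b\to c$
with $b\in\cE$, and it suffices to check the hypotheses of the resolution
theorem. The category $\cP$ is closed under extensions by assumption, and
under admissible subobjects by (R2). Given $a\to b\to c$ in $\cG$, choose an
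epimorphism $b'\to b$ with $b'\in\cE$. Its kernel $k$ and the kernel $a'$ of
$b'\to c$ lie in $\cE$ by (R2). So
$$0\to(k\to k\to0)\to(a'\to b'\to c)\to(a\to b\to c)\to0$$
is an exact sequence in $\cG$ with middle term in $\cP$.
\end{proof}

\section{Admissible cubes}
\label{sec:adm}

In this section we introduce the categories which lie between Koszul cubes
and modules, and we write them as semi-direct products.

\begin{df}
\label{df:cube}
Let $U$ and $V$ be disjoint subsets of $S$, and $p\ge\#U$ an integer.\\
(1) A {\bf $V$-cube} is a contravariant functor $x$ from the subsets of $V$
to modules. Its {\bf vertices} are the modules $x_W$, and its
{\bf $v$-boundaries} are the maps $x_{W\cup\{v\}}\to x_W$ for $v\notin W$.
For $T\subset V$, define a $(V\ssm T)$-cube $\HH^Tx$ by
$$(\HH^Tx)_W=\coker\Bigl(\bigoplus_{t\in T}x_{W\cup\{t\}}\to x_W\Bigr).$$
We write $\HH^v$ for $\HH^{\{v\}}$. Note that
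$\HH^{T'}\HH^T=\HH^{T\sqcup T'}$ and $\HH^V=\HH_0\Tot$.\\
(2) A $V$-cube $x$ is {\bf admissible} if all boundaries of $\HH^Tx$ are
injective for every $T\subset V$.\\
(3) $\cM(U;V)(p)$ is the category of admissible $V$-cubes $x$ such that the
vertices of $\HH^Tx$ lie in $\cM^{U\cup T}(p+\#T)$ for every $T\subset V$.
A morphism belongs to $\tq$ if $\HH^V$ sends it to an isomorphism.
A superscript $\tq$ denotes the full subcategory on which $\HH^V$ vanishes.
\end{df}

\sn
These are the categories $\cM_{A,?}(\ff_U;\ff_V)(p)$ of
\cite[5.4]{Moc13a}. We have $\cM(U;\emptyset)(p)=\cM^U(p)$, and $\HH^T$ is a
functor
\begin{equation}
\label{eq:H}
\HH^T\colon\cM(U;V)(p)\to\cM(U\cup T;V\ssm T)(p+\#T).
\end{equation}

\begin{lem}
\label{lem:snake}
Let $0\to a\to b\to c\to0$ be an exact sequence of $V$-cubes with $c$
admissible.\\
{\rm(1)} The sequence $0\to\HH^Ta\to\HH^Tb\to\HH^Tc\to0$ is exact for every
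$T\subset V$, and $a$ is admissible if and only if $b$ is.\\
{\rm(2)} If $b\in\cM(U;V)(p)$ and $c\in\cM(U;V)(p+1)$, then
$a\in\cM(U;V)(p)$.\\
{\rm(3)} If $a,c\in\cM(U;V)(p)$ and $b\in\cM(U;V)(p+1)$, then
$b\in\cM(U;V)(p)$.
\end{lem}

\begin{proof}[\bf Proof]
Suppose that the sequence is exact for $T$, and let $v\in V\ssm T$. The
$v$-boundaries of $\HH^Tc$ are injective. By the snake lemma, the sequence
is exact for $T\cup\{v\}$, and corresponding $v$-boundaries of $\HH^Ta$ and
$\HH^Tb$ have the same kernel. This proves (1) by induction. Assertions (2)
and (3) follow, because submodules of $s$-torsion modules are $s$-torsion,
and an exact sequence of modules $0\to L\to M\to N\to0$ gives
$\pd L\le\max(\pd M,\pd N-1)$ and $\pd M\le\max(\pd L,\pd N)$.
\end{proof}

\begin{rem}
\label{rem:exact}
(1) By Lemma~\ref{lem:snake}~(1), the ordinary version of $\cM(U;V)(p)$ is
closed under extensions among all $V$-cubes, so it is strict exact. By the
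same lemma, the reduced version is closed in the ordinary one under direct
sums, admissible subobjects and admissible quotients. It is therefore strict
exact too: the kernels, cokernels, pullbacks and pushouts required by the
axioms are admissible subobjects or quotients of direct sums of its objects.
The functors \eqref{eq:H} are exact. Hence $\tq$ is a class of weak
equivalences, and $\cM(U;V)(p)^{\tq}$ is closed under extensions in
$\cM(U;V)(p)$ and is strict exact.\\
(2) Let $x$ be admissible and $v\in V$. Then $\Tot x$ is the cone of an
injective map of complexes with cokernel $\Tot\HH^vx$. By induction,
$\Tot x\to\HH^Vx$ is a quasi-isomorphism. So $\tq$ is also the class of
morphisms which $\Tot$ sends to quasi-isomorphisms, as in
\cite[5.4]{Moc13a}.
\end{rem}

\sn
For $v\in V$ put $V'=V\ssm\{v\}$. We view a $V$-cube $x$ as an arrow
$[a\to b]$ of $V'$-cubes, with $a_W=x_{W\cup\{v\}}$ and $b_W=x_W$. Its
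cokernel is $\HH^vx$.

\begin{lem}
\label{lem:peel}
Put $\cE=\cM(U;V')(p)$ and $\cF=\cM(U\cup\{v\};V')(p+1)$. Then
$$\cM(U;V)(p)=\cF\ltimes\cE\quad\text{and}\quad
\cM(U;V)(p)^{\tq}=\cF^{\tq}\ltimes\cE.$$
\end{lem}

\begin{proof}[\bf Proof]
Let $x=[a\to b]$ have cokernel $c$. For $T\subset V'$ we have
$\HH^Tx=[\HH^Ta\to\HH^Tb]$ and $\HH^{T\cup\{v\}}x=\HH^Tc$. Hence
$x\in\cM(U;V)(p)$ if and only if $a,b\in\cE$, $c\in\cF$, and all the maps
$\HH^Ta\to\HH^Tb$ are injective. By Lemma~\ref{lem:snake}~(1), it is enough
to require injectivity for $T=\emptyset$. This gives the first equality. The
second follows from $\HH^Vx=\HH^{V'}c$.
\end{proof}

\section{Koszul cubes}
\label{sec:kos}

In this section we use the regularity of the sequence $\{f_s\}$. We show
that Koszul cubes are admissible, and then use the simplest of them to
verify (R1).

\begin{lem}
\label{lem:nzd}
If $M\in\cM^T(\#T)$ and $s\in S\ssm T$, then multiplication by $f_s$ is
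injective on $M$.
\end{lem}

\begin{proof}[\bf Proof]
Otherwise $f_s$ lies in an associated prime $\pp$ of $M$. Then
$\depth M_\pp=0$, and $\pp$ contains the regular sequence
$\{f_t\}_{t\in T\cup\{s\}}$. The Auslander--Buchsbaum formula gives the
contradiction $\#T+1\le\depth A_\pp=\pd M_\pp\le\#T$.
\end{proof}

\begin{prop}
\label{prop:kos}
We have $\Kos^S=\cM(\emptyset;S)(0)$.
\end{prop}

\begin{proof}[\bf Proof]
An object of the right side is a Koszul cube by definition. Conversely, let
$x$ be a Koszul cube. Suppose that the vertices of $\HH^Tx$ lie in
$\cM^T(\#T)$, as they do for $T=\emptyset$, and let $s\in S\ssm T$. The
$s$-boundaries of $x$ become isomorphisms when $f_s$ is inverted, hence so
do those of $\HH^Tx$. By Lemma~\ref{lem:nzd} the latter are injective. Their
cokernels, which are the vertices of $\HH^{T\cup\{s\}}x$, thus have
projective dimension at most $\#T+1$. They are $t$-torsion for each
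$t\in T\cup\{s\}$, being quotients of vertices of $\HH^tx$. Induction on
$\#T$ now gives $x\in\cM(\emptyset;S)(0)$.
\end{proof}

\begin{prop}
\label{prop:cover}
For $p\ge\#U$, the category $\cM(U;V)(p)$ resolves $\cM(U;V)(p+1)$.
\end{prop}

\begin{proof}[\bf Proof]
Condition (R2) is Lemma~\ref{lem:snake}~(2). For (R1), let
$c\in\cM(U;V)(p+1)$. Choose $N\ge1$, with $N=1$ in the reduced version, so
that the elements $g_s=f_s^N$ satisfy $g_uc=0$ for $u\in U$ and
$g_v\HH^vc=0$ for $v\in V$. The boundaries of $c$ are injective, so we may
regard its vertices as submodules of $c_\emptyset$. Then
$g_vc_W\subset c_{W\cup\{v\}}\subset c_W$.

Fix $T\subset V$ and $m\in c_T$. Let $y$ be the $(U\cup V)$-cube whose
vertices are all $A$, and whose $s$-boundaries are multiplication by $1$ for
$s\in T$ and by $g_s$ for $s\notin T$. It is a Koszul cube for the family
$\{f_s\}_{s\in U\cup V}$. By Proposition~\ref{prop:kos} for this family and
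by \eqref{eq:H}, the cube $e=\HH^Uy$ lies in
$\cM(U;V)(\#U)\subset\cM(U;V)(p)$. Its vertices are all $A/(g_u:u\in U)$.
The maps
\begin{equation}
\label{eq:cover}
e_W\to c_W,\qquad
1\mapsto\Bigl(\prod_{v\in W\ssm T}g_v\Bigr)m\ \in\ c_{T\cup W}\subset c_W
\end{equation}
commute with the boundaries, and the one for $W=T$ sends $1$ to $m$. Take
the direct sum of these morphisms $e\to c$ over all $T$ and over a finite set
of generators $m$ of each $c_T$. It is an epimorphism onto $c$.
\end{proof}

\section{The local weight theorem}
\label{sec:main}

We now combine the three preceding sections. For a $V$-cube $x$ and
$T\subset V$, put $\lambda_T(x)=(\HH^Tx)_{V\ssm T}$. (The statement of
\cite[5.14~(2)]{Moc13a} leaves the vertex implicit; this is the one which
its proof produces.)

\begin{thm}
\label{thm:main}
Let $U$ and $V$ be disjoint subsets of $S$, let $p\ge\#U$, and put
$\cC=\cM(U;V)(p)$, in either the ordinary or the reduced version.

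\sn
{\rm(1)} {\bf (Local weight theorem).}
For every $T\subset V$, the functor \eqref{eq:H} induces a homotopy
equivalence on $\tq\,\cS_n$ for every $n$, and hence a homotopy equivalence
$$K(\cC;\tq)\to K(\cM(U\cup T;V\ssm T)(p+\#T);\tq).$$
In particular, $\HH_0\Tot\colon K(\cC;\tq)\to K(\cM^{U\cup V}(p+\#V))$ is a
homotopy equivalence.

\sn
{\rm(2)} The exact functors $\lambda_T$ induce homotopy equivalences
$$K(\cC)\to\prod_{T\subset V}K(\cM^{U\cup T}(p+\#T)),\qquad
K(\cC^{\tq})\to\prod_{T\subsetneq V}K(\cM^{U\cup T}(p+\#T)).$$

\sn
{\rm(3)} {\bf (Split fibration theorem).}
The sequence $K(\cC^{\tq})\to K(\cC)\to K(\cC;\tq)$ is a split fibration
sequence.
\end{thm}

\begin{proof}[\bf Proof]
All assertions are trivial for $V=\emptyset$. Let $v\in V$, take $V'$, $\cE$
and $\cF$ as in Lemma~\ref{lem:peel}, and put $\cE^+=\cM(U;V')(p+1)$. Then
$\cE\subset\cE^+\supset\cF$. By Proposition~\ref{prop:cover}, $\cE$ resolves
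$\cE^+$, and therefore also $\cF$.

(1) The class $\tq$ of $\cC=\cF\ltimes\cE$ is the inverse image under
$\HH^v$ of the class $\tq$ of $\cF$. So Theorem~\ref{thm:forget} gives the
case $T=\{v\}$. The general case follows by composition, since each step
raises both $p$ and $\#U$ by one.

(2) By Lemma~\ref{lem:snake}~(3), Proposition~\ref{prop:split} applies to
$\cF$ and to $\cF^{\tq}$. Thus sending $x=[a\to b]$ to $(a,c)$, where
$c=b/a$, gives homotopy equivalences
$$K(\cC)\to K(\cE)\times K(\cF),\qquad
K(\cC^{\tq})\to K(\cE)\times K(\cF^{\tq}).$$
For $T\subset V'$ we have $\lambda_T(x)=\lambda_T(a)$ and
$\lambda_{T\cup\{v\}}(x)=\lambda_T(c)$. We conclude by induction on $\#V$.

(3) Since $\lambda_V=\HH^V$, the equivalences in (1) and (2) identify the
sequence with the inclusion of the factors $T\ne V$ into the product over
all $T$, followed by the projection onto the factor $T=V$.
\end{proof}

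\begin{proof}[\bf Proof of Theorem~\ref{thm:weight}]
By Proposition~\ref{prop:kos}, this is Theorem~\ref{thm:main}~(1) with
$U=\emptyset$, $V=S$ and $p=0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:modules}]
We use two facts about a Cohen--Macaulay local ring
\cite[Theorem~17.4]{Mat86}: a proper ideal of height at least $p$ contains a
regular sequence of length $p$, and $p$ non-units form a regular sequence
if and only if they generate an ideal of height $p$. So a non-zero module
$M\in\cM_A^p(p)$ is killed by a sequence $f_1,\dots,f_p$ which is regular in
every order. Put $S=\{1,\dots,p\}$. By Theorem~\ref{thm:main}~(1) for $n=1$,
read on connected components, $M\cong\HH^Sx$ for a Koszul cube $x$.

The map $x_{\{k\}}\to x_\emptyset$ of free modules becomes an isomorphism
over the non-zero ring $A[1/f_k]$. So we may identify it with an
endomorphism $\psi_k$ of $F=x_\emptyset$, and $M\cong F/\sum_k\im\psi_k$.
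Since $M\ne0$, no $\det\psi_k$ is a unit of $A$. But $\det\psi_k$ is a unit
of $A[1/f_k]$, so every prime containing it contains $f_k$. The determinants
therefore generate a proper ideal of height at least $p$. By Krull's theorem
the height is $p$, and they form a regular sequence.
\end{proof}

\section{D\'evissage over regular rings}
\label{sec:dev}

In this final section $A$ is regular, and we compare the two versions.
Write $\cM^T(\infty)$ and $\cM^T_{\red}(\infty)$ for the categories defined
with no bound on the projective dimension.

\begin{lem}
\label{lem:dev}
For $q\ge\#T$, the inclusions
$\cM^T_{\red}(q)\subset\cM^T(q)\subset\cM^T(\infty)$ induce homotopy
equivalences on $K$-theory.
\end{lem}

\begin{proof}[\bf Proof]
In either version, the resolution theorem applies to
$\cM^T(q)\subset\cM^T(q+1)$, by Proposition~\ref{prop:cover} and
Lemma~\ref{lem:snake}~(3) with $V=\emptyset$. Every finitely generated module
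over a regular noetherian ring has finite projective dimension, and
$K$-theory commutes with filtered unions \cite[\S2]{Qui73}. So
$K(\cM^T(q))\to K(\cM^T(\infty))$ is a homotopy equivalence in either
version. By d\'evissage, so is
$K(\cM^T_{\red}(\infty))\to K(\cM^T(\infty))$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:dev}]
Theorem~\ref{thm:main} identifies the first map with the product over
$T\subset S$ of the maps $K(\cM^T_{\red}(\#T))\to K(\cM^T(\#T))$, and the
second map with the factor $T=S$. Apply Lemma~\ref{lem:dev}.
\end{proof}

\sn
We also recover the reformulation of Gersten's conjecture in
\cite[Corollary~0.5]{Moc13a}.

\begin{cor}
Let $A$ be regular local, $1\le p\le\dim A$ and $n\ge0$. The map
$K_n(\cM_A^p)\to K_n(\cM_A^{p-1})$ vanishes if and only if
$\HH_0\Tot\colon K_n(\Kos^S_{\red})\to K_n(\cM_A^{p-1})$ vanishes for every
regular sequence $\{f_s\}_{s\in S}$ of length $p$.
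\end{cor}

\begin{proof}[\bf Proof]
Since $A$ is Cohen--Macaulay, $\cM_A^p$ is the filtered union of the
categories $\cM^S(\infty)$ attached to these sequences. Each map
$K_n(\Kos^S_{\red})\to K_n(\cM^S(\infty))$ is surjective by
Theorem~\ref{thm:main}~(2) and Lemma~\ref{lem:dev}.
\end{proof}

\end{document}
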